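\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HL}{\mathcal{H}^2_\Lambda}
\newcommand{\GL}{\mathfrak{G}_0(\Lambda)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Gordon--Hedenmalm theorem for generalized Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
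We characterize the bounded composition operators on the Hardy space $\HL$ of generalized Dirichlet series, for every system of at least two Beurling primes and, more generally, for every frequency $\Lambda$ that does not come from a power series. This answers a question of Kouroupis. Neither a gap condition nor Bohr's theorem is assumed. In characteristic zero the range of the symbol no longer decides boundedness, and the criterion is an integral condition on the mean counting function. We then determine exactly for which Beurling systems it reduces to a pointwise condition of Shapiro type: the generalized integers must satisfy an upper bound in certain short intervals. For two primes this is a Diophantine condition. Outside this class even the reproducing kernel thesis can fail.
\end{abstract}
\maketitle

\section{Introduction}
By a frequency we mean a set $\Lambda\subset[0,\infty)$ with finitely many points in each bounded interval. The corresponding Hardy space of generalized Dirichlet series is
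$$\HL=\Big\{f(s)=\sum_{\lambda\in\Lambda}a_\lambda e^{-\lambda s}:\ \norm{f}^2=\sum_{\lambda\in\Lambda}|a_\lambda|^2<\infty\Big\},$$
see \cite{DS19}. We write $\CC_\tau=\{\Re s>\tau\}$, and $2\theta\in[0,\infty]$ for the abscissa of convergence of
$$\zeta_\Lambda(s)=\sum_{\lambda\in\Lambda}e^{-\lambda s}.$$
The series in $\HL$ converge absolutely in $\CC_\theta$. Throughout, $\Lambda$ is infinite and is not contained in $\omega\mathbb{Z}$ for any $\omega>0$. The second assumption only removes the spaces of power series in one variable.

The main examples come from Beurling primes \cite{B37}. Take at least two numbers $q>1$, finitely many below each bound, whose logarithms are linearly independent over $\mathbb{Q}$. Their finite products, including $1$, are the generalized integers. We call the set of logarithms of these integers a \emph{Beurling frequency}, and let $N(x)$ count the integers up to $x$. The ordinary primes $\{p_n\}$ give the space $\mathcal{H}^2$ of \cite{HLS97}.

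The bounded composition operators $C_\psi f=f\circ\psi$ on $\mathcal{H}^2$ were found by Gordon and Hedenmalm \cite{GH99}. Their symbols are $\psi(s)=c_0s+\varphi(s)$, with $\varphi$ a Dirichlet series, and fall into two classes. In $\mathfrak{G}_{\geq1}$ the characteristic $c_0$ is a positive integer and $\Re\varphi\geq0$ in $\CC_0$. In $\mathfrak{G}_0$ we have $c_0=0$ and $\varphi(\CC_0)\subset\CC_{1/2}$. There are versions for weighted spaces of ordinary Dirichlet series \cite{BaB16,KP22} and for spaces of entire generalized Dirichlet series \cite{DK20}. Kouroupis \cite{K22} added arbitrary generalized primes $\{q_n\}$ to the ordinary ones and showed that the symbols in $\mathfrak{G}_{\geq1}$ still act boundedly. He used this to obtain a necessary condition for compactness on $\mathcal{H}^2$, and asked which symbols induce bounded operators on the larger space. We answer this question for all $\Lambda$.

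Since $\theta=\infty$ is allowed in \cite{K22}, we fix the terminology with some care. A function $f$ has the \emph{expansion} $\sum_{\gamma\in\Gamma}a_\gamma e^{-\gamma s}$, where $\Gamma$ is a frequency, if for every $x>0$
$$f(\sigma)=\sum_{\gamma<x}a_\gamma e^{-\gamma\sigma}+O(e^{-x\sigma}),\qquad\sigma\to+\infty.$$
Its exponents are the $\gamma$ with $a_\gamma\neq0$, and $\norm{f}$ is the $\ell^2$ norm of its coefficients. Let $\mathcal{D}_\Gamma$ consist of those $f$ which are in addition analytic and of polynomial growth in some right half-plane, and let $\mathcal{D}=\bigcup_\Gamma\mathcal{D}_\Gamma$. Every somewhere convergent Dirichlet series defines a function in $\mathcal{D}$, and a function in $\mathcal{D}$ is determined by its expansion. A \emph{symbol} is an analytic function $\psi$ on some right half-plane such that $e^{-\lambda\psi}\in\mathcal{D}_\Lambda$ for all $\lambda\in\Lambda$. We say that $C_\psi$ is bounded if $\norm{f\circ\psi}\leq C\norm{f}$ for all Dirichlet polynomials $f\in\HL$. By the closed graph theorem, this includes every self-map of $\CC_\theta$ that takes $\HL$ into itself by composition.

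We denote by $\GL$ the class of non-constant symbols $\varphi\in\mathcal{D}$ which continue analytically to a map from $\CC_0$ to $\CC_\theta$. It is empty if $\theta=\infty$. Let $G$ be the compact dual of the discrete group generated by $\Lambda$, with Haar probability measure $m$, and let $\varphi_\chi$, $\chi\in G$, be the vertical limits of $\varphi$ (see Section~\ref{back}). The mean counting function is
$$M_\varphi(w)=\pi\int_G\sum_{\substack{\varphi_\chi(s)=w\\ \Re s>0,\ |\Im s|<1}}\Re s\,dm(\chi),$$
where solutions are counted with multiplicity. For ordinary Dirichlet series it was introduced by Brevig and Perfekt \cite{BP21}, and this formula for it is due to Kouroupis and Perfekt \cite{KP22}. With $dA$ the area measure and $w_{n+1}=w_1$, set
$$I_n(\varphi)=\int_{\CC_\theta}\!\cdots\int_{\CC_\theta}\prod_{k=1}^nZ_n(w_k+\overline{w_{k+1}})M_\varphi(w_k)\,dA(w_k),\qquad Z_n(s)=\sum_{\lambda\in\Lambda\cap[n,2n)}\lambda^2e^{-\lambda s}.$$
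These numbers are finite and non-negative. We put
$$I(\varphi)=\limsup_{n=2^j\to\infty}I_n(\varphi)^{1/n}.$$

\begin{theorem}\label{main}
Every symbol has the form $\psi(s)=c_0s+\varphi(s)$, where $c_0\Lambda\subset\Lambda$ and $\varphi$ has an expansion. If $\Lambda$ is a Beurling frequency, the exponents of $\varphi$ belong to $\Lambda$. The operator $C_\psi$ is bounded on $\HL$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $c_0>0$, and $\varphi$ continues analytically to $\CC_0$ with $\Re\varphi\geq0$.
\item $c_0=0$, and $\varphi$ is a constant with $\zeta_\Lambda(2\Re\varphi)<\infty$.
\item $c_0=0$, $\varphi\in\GL$ and $I(\varphi)<\infty$.
\end{enumerate}
In case (i), $C_\psi$ is a contraction. In case (iii), the square of the essential norm of $C_\varphi$ is comparable to $I(\varphi)$, with constants depending only on $\theta$.
\end{theorem}

For a Beurling frequency, every $c_0s+\varphi$ with $c_0\Lambda\subset\Lambda$, $\varphi\in\mathcal{D}_\Lambda$ and $\Re\varphi\geq0$ in $\CC_0$ is a symbol, so the description is explicit. The characteristic need not be an integer. If $c>1$ is transcendental over the field generated by the numbers $\log p_n$ and we add the primes $p_n^{c^k}$, $n,k\geq1$, then $\psi(s)=cs$ induces an isometry.

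The condition $I(\varphi)<\infty$ has no counterpart in \cite{GH99}. In view of the compactness criteria of Shapiro \cite{S87} and of Brevig and Perfekt \cite{BP21}, one would like to replace it by the finiteness of
$$\kappa(\varphi)=\limsup_{\Re w\to\theta^+}M_\varphi(w)\,\zeta_\Lambda(2\Re w).$$
Our second theorem says precisely when this can be done. Suppose that $\theta<\infty$ and $0\in\Lambda$, as is the case whenever $\GL$ is not empty. Define a measure $\nu$ and its maximal density $W\geq1$ by
$$\nu=\sum_{\lambda\in\Lambda}e^{-2\theta\lambda}\delta_\lambda,\qquad W(u)=\sup_{1\leq v\leq u}\frac{\nu([0,v])}{v},\quad u\geq1.$$
We call $\Lambda$ \emph{regular} if there is a constant $C$ such that, for every $u\geq1$,
\begin{equation}\label{regular}
\nu(J)\leq CW(u)|J|\quad\text{for all intervals $J\subset[0,2u]$ of length $|J|=W(u)^{-1/2}$.}
\end{equation}
For instance, a Beurling frequency is regular if $N(x)=xP(\log x)+O(x(\log x)^{k/2})$ for a non-zero polynomial $P$ of degree $k$. Indeed, $W(u)$ is then comparable to $u^k$, and \eqref{regular} follows by subtracting two values of $N$.

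\begin{theorem}\label{shapiro}
Suppose that $\theta<\infty$ and $0\in\Lambda$.
\begin{enumerate}[(a)]
\item Let $\varphi\in\GL$. If $C_\varphi$ is bounded, then $\kappa(\varphi)<\infty$. If it is compact, then $\kappa(\varphi)=0$.
\item Let $\Lambda$ be regular and $\varphi\in\GL$. Then $C_\varphi$ is bounded if and only if $\kappa(\varphi)<\infty$. If also $\limsup_{u\to\infty}\nu([0,u])/u>0$, then $C_\varphi$ is compact if and only if $\kappa(\varphi)=0$.
\item If $\Lambda$ is a Beurling frequency which is not regular, then there is $\varphi\in\GL$ with $\kappa(\varphi)<\infty$ for which $C_\varphi$ is unbounded.
\end{enumerate}
\end{theorem}

For the ordinary primes, the second half of (b) is the theorem of \cite{BP21}, which Andersson \cite{A26} has recently sharpened to an exact formula for the essential norm. We can also identify the systems for which the mapping condition suffices on its own.

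\begin{theorem}\label{verbatim}
Let $\Lambda$ be a Beurling frequency with $\theta<\infty$. Every $\varphi\in\GL$ induces a bounded operator if and only if $N(x)=O(x^{2\theta})$.
\end{theorem}

This is in line with the work of Olsen \cite{O11} on local embeddings, and with the link between such embeddings and composition operators found by Bayart and Brevig \cite{BB19}. For the spaces of \cite{K22} we obtain the following.

\begin{corollary}\label{added}
Let $\Lambda$ be generated by the ordinary primes $\{p_n\}$ and an increasing sequence $\{q_n\}$ of additional primes.
\begin{enumerate}[(a)]
\item All symbols in the classical class $\mathfrak{G}_0$ remain bounded on $\HL$ if and only if $\sum_n1/q_n<\infty$.
\item If $q_n\geq p_n/2$ for every $n$, then $\theta=1/2$, and $\varphi\in\GL$ induces a bounded operator if and only if
$$M_\varphi(w)=O\Big(\big(\Re w-\tfrac12\big)\prod_n\big(1-q_n^{-2\Re w}\big)\Big),\qquad\Re w\to\tfrac12^+.$$
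It induces a compact operator if and only if this holds with $o$ in place of $O$.
\end{enumerate}
\end{corollary}

Much of the classical theory rests on Bohr's theorem on uniform convergence, which is not at our disposal; see \cite{BKP23} for its role in Beurling systems. We instead extract the mapping properties of $\psi$ from the norms of the functions $e^{-\lambda\psi}$ alone. The main new ingredient is Lemma~\ref{scales}, an inequality for non-negative subharmonic functions. It shows, with no information about $\zeta_\Lambda$, that $C_\varphi$ is bounded as soon as it is uniformly bounded on dyadic blocks of frequencies.

The general criterion in Theorem~\ref{main} is less simple than a pointwise bound, and two examples indicate why. In Example~\ref{dioph}, one fixed symbol is bounded for the primes $2$ and $q$ exactly when $|\log q/\log2-k/l|\geq cl^{-3}$ for some $c>0$ and all fractions $k/l$. In Example~\ref{kernel}, an unbounded composition operator is bounded on the normalized reproducing kernels. We do not treat compactness in positive characteristic.

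\subsection*{Notation}
The letters $C$ and $c$ stand for positive constants whose values may change between occurrences. We write $X\asymp Y$ if $cY\leq X\leq CY$. The open disk with center $w$ and radius $r$ is $D(w,r)$.

\section{Background material}\label{back}
The facts in this section are variants of known ones, see \cite{BP21,DS19,JT45,KP22}. We include proofs, since we need them for arbitrary frequencies. All exponents will lie in the group generated by $\Lambda$. The characters $\chi_t(\gamma)=e^{-i\gamma t}$, $t\in\mathbb{R}$, are dense in $G$. We will often use the formula
\begin{equation}\label{poisson}
\int_{\mathbb{R}}e^{ixt}\frac{T\,dt}{\pi(T^2+t^2)}=e^{-T|x|}.
\end{equation}

\subsection{Expansions and vertical limits}
If $h$ is bounded and analytic in $\CC_0$ and $h(\sigma)=O(e^{-x\sigma})$ as $\sigma\to+\infty$, then
\begin{equation}\label{PL}
|h(s)|\leq\norm{h}_\infty e^{-x\Re s},\qquad s\in\CC_0.
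\end{equation}
To see this, apply the Phragm\'en--Lindel\"of principle to $e^{xs}h(s)$, first in two quadrants and then in the half-plane. Thus the expansion of a bounded function holds uniformly in $\Im s$. Dividing by a power of $s$ in a remote half-plane, we also see that $f\in\mathcal{D}$ is determined by its expansion, and that $e^{\gamma s}f\in\mathcal{D}$ if $\gamma$ is the smallest exponent of $f$.

Let $\upsilon$ be the continuous even function equal to $1$ on $[0,1]$, linear on $[1,2]$ and zero on $[2,\infty)$. The de la Vall\'ee Poussin means of a series $f=\sum a_\gamma e^{-\gamma s}$ are the polynomials $S_xf=\sum\upsilon(\gamma/x)a_\gamma e^{-\gamma s}$.

\begin{lemma}\label{means}
\begin{enumerate}[(a)]
\item If $f\in\mathcal{D}$ is bounded and analytic in $\CC_0$, then $S_xf\to f$ uniformly in $\CC_\eps$ for every $\eps>0$.
\item If $\Gamma$ is a frequency and $\sum_{\gamma\in\Gamma}a_\gamma\chi(\gamma)$ is the Fourier series of $F\in L^\infty(G)$, then $\sum a_\gamma e^{-\gamma s}$ is the expansion of an analytic function in $\CC_0$ bounded by $3\norm{F}_\infty$.
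\item If $\varphi$ is analytic in $\CC_0$, has an expansion and satisfies $\Re\varphi\geq0$, then $\varphi$ is bounded in $\CC_\eps$ for every $\eps>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\upsilon(\cdot/x)$ is the Fourier transform of a kernel $k_x$ with $\norm{k_x}_{L^1(\mathbb{R})}\leq3$.

(a) The bounded function $\int f(s+it)k_x(t)\,dt$ has the expansion $S_xf$, so it equals $S_xf$. By \eqref{PL}, $|f-S_xf|\leq4\norm{f}_\infty e^{-x\Re s}$.

(b) Write $f$ for the formal series. The trigonometric polynomial $\int F(\chi\chi_t)k_x(t)\,dt$ is bounded by $3\norm{F}_\infty$ on $G$. The same bound therefore holds for $S_xf$ on the imaginary axis, and hence in $\CC_0$. By \eqref{PL}, $|S_{2x}f-S_xf|\leq6\norm{F}_\infty e^{-x\Re s}$. The limit of $S_{2^n}f$ is the required function.

(c) The function $(1+\varphi)^{-1}$ is bounded, so by \eqref{PL} it tends uniformly to a non-zero limit as $\Re s\to\infty$. Thus $\varphi$ is bounded in some $\CC_R$. The points of $\CC_\eps$ lie at bounded hyperbolic distance from $\CC_R$, and we conclude by applying the Schwarz--Pick lemma to $1+\varphi:\CC_0\to\CC_0$.
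\end{proof}

Suppose that $f\in\mathcal{D}$ is analytic and bounded in every $\CC_\eps$. By (a) and the density of the $\chi_t$, the polynomials $\sum\upsilon(\gamma/x)a_\gamma\chi(\gamma)e^{-\gamma s}$ converge uniformly on $G\times\CC_\eps$. Their limit is the vertical limit $f_\chi(s)$. It is jointly continuous, and
\begin{equation}\label{parseval}
f_{\chi\chi_t}(s)=f_\chi(s+it),\qquad\int_G|f_\chi(s)|^2\,dm(\chi)=\sum|a_\gamma|^2e^{-2\gamma\Re s}.
\end{equation}
By density, $(P\circ f)_\chi=P\circ f_\chi$ for every entire function $P$.

\subsection{The mean counting function and Stanton's formula}
\begin{lemma}\label{counting}
Let $\varphi$ be non-constant and as in Lemma~\ref{means}(c), and let $a=\varphi(+\infty)$.
\begin{enumerate}[(a)]
\item For every Dirichlet polynomial $f$,
\begin{equation}\label{stanton}
\norm{f\circ\varphi}^2=|f(a)|^2+\frac2\pi\int_\CC|f'(w)|^2M_\varphi(w)\,dA(w).
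\end{equation}
\item On $\CC\setminus\{a\}$, $M_\varphi$ is an increasing limit of non-negative subharmonic functions.
\item $M_\varphi$ is bounded below by a positive constant near each point of $\varphi(\CC_0)$.
\item If $\varphi(\CC_0)\subset\CC_\theta$, then $a\in\CC_\theta$, $M_\varphi$ vanishes outside $\CC_\theta$, and
\begin{equation}\label{littlewood}
M_\varphi(w)\leq\log\left|\frac{w+\overline a-2\theta}{w-a}\right|\leq\frac{2(\Re a-\theta)(\Re w-\theta)}{|w-a|^2},\qquad w\in\CC_\theta.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Applying \eqref{parseval} to $(f\circ\varphi)'$ gives the Littlewood--Paley formula
$$\norm{f\circ\varphi}^2=|f(a)|^2+2\int_G\int_0^\infty\int_{-1}^1|(f\circ\varphi_\chi)'(\sigma+it)|^2\sigma\,dt\,d\sigma\,dm(\chi).$$
Now substitute $w=\varphi_\chi(\sigma+it)$.

(b) For $w\neq a$ and $s\in\CC_0$, consider the normalized Jessen function
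$$\mathcal{J}(s,w)=\int_G\log|\varphi_\chi(s)-w|\,dm(\chi)-\log|a-w|.$$
It vanishes for large $\Re s$, because all positive powers of $\varphi_\chi(s)-a$ have mean zero. It is subharmonic in $s$ and independent of $\Im s$, hence a finite convex function of $\Re s$. Its Laplacian in $s$ is $2\pi$ times the average over $G$ of the counting measure of $\varphi_\chi^{-1}(w)$. Integrating twice, we find
\begin{equation}\label{jessen}
\mathcal{J}(\eps,w)=\pi\int_G\sum_{\substack{\varphi_\chi(s)=w\\ \Re s>\eps,\ |\Im s|<1}}(\Re s-\eps)\,dm(\chi).
\end{equation}
The left side is subharmonic in $w\neq a$, and the right side increases to $M_\varphi(w)$ as $\eps\to0^+$.

(c) Let $w=\varphi(\sigma+it)$. By Rouch\'e's theorem, the equation $\varphi_\chi(s)=w'$ has a solution near $\sigma$ for all $(\chi,w')$ near $(\chi_t,w)$. Non-empty open subsets of $G$ have positive measure.

(d) Each $\varphi_\chi$ is non-constant with $\Re\varphi_\chi\geq\theta$, so it maps into $\CC_\theta$. Hence $M_\varphi=0$ outside $\CC_\theta$, and $a=\int\varphi_\chi(1)\,dm\in\CC_\theta$. If $w\in\CC_\theta$ and $w^*=2\theta-\overline w$, then $|\varphi_\chi-w|\leq|\varphi_\chi-w^*|$, while $\mathcal{J}(\eps,w^*)=0$ by \eqref{jessen}. This gives the first inequality. The second follows from $\log(1+x)\leq x$.
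\end{proof}

For $\varphi\in\GL$ we always write $\delta=\min(1,(\Re a-\theta)/4)$. By \eqref{littlewood}, $e^{-2\Re w}M_\varphi(w)$ is integrable, and there is $C=C(\varphi)$ such that
\begin{equation}\label{decay}
M_\varphi(\theta+\sigma+it)\leq\frac{C\sigma}{1+t^2},\qquad0<\sigma\leq2\delta.
\end{equation}

\section{Which symbols can induce bounded operators?}
Let $\psi$ be a symbol and fix $\omega\in\Lambda$, $\omega>0$. Denote the smallest exponent of $e^{-\omega\psi}$ by $c_0\omega$, and put $\varphi(s)=\psi(s)-c_0s$. Taking logarithms on the real axis, we see that $\varphi$ has an expansion. Its exponents lie in the semigroup generated by $(\Lambda-c_0\omega)\cap[0,\infty)$, which is a frequency. Let $a=\varphi(+\infty)$.

For $\lambda\in\Lambda$, the expansion of $g_\lambda=e^{-\lambda\varphi}$ is the formal exponential of that of $-\lambda\varphi$, and its constant term is $e^{-\lambda a}\neq0$. So $c_0\lambda$ is the smallest exponent of $e^{-\lambda\psi}$. It follows that $c_0\Lambda\subset\Lambda$, that $g_\lambda\in\mathcal{D}$ and that $\norm{g_\lambda}=\norm{e^{-\lambda\psi}}$. For all $\omega,\lambda\in\Lambda$ we have
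\begin{equation}\label{ode}
\omega g_\omega g_\lambda'=\lambda g_\lambda g_\omega',
\end{equation}
both for the functions and for their formal series.

\begin{proposition}\label{algebra}
If $\Lambda$ is a Beurling frequency, then the exponents of $\varphi$ belong to $\Lambda$.
\end{proposition}
\begin{proof}
Let $\omega_1,\omega_2$ be the logarithms of two distinct primes. Since $\Lambda$ is a semigroup, it is enough to show that the exponents of $g_{\omega_1}$ lie in $\Lambda$. Suppose not. Then $\ord_q\gamma<0$ for one such exponent $\gamma$ and some prime $q$, where $\ord_q\gamma\in\mathbb{Z}$ is the coefficient of $\log q$ in $\gamma$.

The exponents of $g_{\omega_i}$ lie in $\Lambda-c_0\omega_i$, so $\ord_q$ is bounded below on them. Hence $-\ord_q\gamma/\gamma$ attains a maximum $r>0$ on the non-zero exponents of $g_{\omega_1}$ and $g_{\omega_2}$, and does so only finitely often. The additive function $L(\gamma)=\ord_q\gamma+r\gamma$ is non-negative on all exponents of the two series. Let $P_i$ be the sum of the terms of $g_{\omega_i}$ with $L(\gamma)=0$. These are non-zero Dirichlet polynomials, not both constant. Keeping the terms with $L=0$ in \eqref{ode}, we get $\omega_1P_1P_2'=\omega_2P_2P_1'$. If $\gamma_i$ is the largest exponent of $P_i$, then $\omega_1\gamma_2=\omega_2\gamma_1$. Thus both $\gamma_i$ are positive, and
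$$\frac{\omega_1}{\omega_2}=\frac{\gamma_1}{\gamma_2}=\frac{\ord_q\gamma_1}{\ord_q\gamma_2}\in\mathbb{Q},$$
which is false.
\end{proof}

The converse stated after Theorem~\ref{main} follows at once from Lemma~\ref{means}(c) and the semigroup property. We return to a general $\Lambda$.

\begin{proposition}\label{mapping}
If $C_\psi$ is bounded, then $\varphi$ continues analytically to $\CC_0$ and $\Re\varphi\geq0$ there. If moreover $c_0=0$ and $\varphi$ is not constant, then $\varphi\in\GL$.
\end{proposition}
\begin{proof}
Let $\sum b_{\lambda,\gamma}e^{-\gamma s}$ be the expansion of $g_\lambda$. As $\norm{g_\lambda}\leq\norm{C_\psi}$, the series
$$F_\lambda(s,\chi)=\sum_\gamma b_{\lambda,\gamma}\chi(\gamma)e^{-\gamma s}$$
defines an analytic function of $s\in\CC_0$ with values in $L^2(G)$. Its Taylor coefficients $d_n$ in the variable $(s-1)/(s+1)$ satisfy $\sum\norm{d_n}_{L^2}r^n<\infty$ for $r<1$. We may therefore assume that $F_\lambda(\cdot,\chi)$ is analytic in $\CC_0$ for almost every $\chi$. Also, $F_\lambda(n,\chi)\to e^{-\lambda a}$ almost everywhere as $n\to\infty$ through the integers, since the $L^2$ norms of the differences are summable.

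Take positive $\omega,\lambda\in\Lambda$. Comparing Fourier coefficients, we see that $F_\omega$ and $F_\lambda$ satisfy \eqref{ode} in $L^1(G)$ for each $s$. So for almost every $\chi$ they satisfy it identically in $s$. Then $\omega\log|F_\lambda|-\lambda\log|F_\omega|$ is constant in $s$ away from the zeros, and letting $s=n\to\infty$ shows that the constant is $0$. Consequently,
$$\int_G|F_\omega(\sigma,\chi)|^{2\lambda/\omega}\,dm(\chi)=\int_G|F_\lambda(\sigma,\chi)|^2\,dm(\chi)\leq\norm{C_\psi}^2,\qquad\sigma>0.$$
Letting $\lambda\to\infty$ and then $\sigma\to0^+$, we find that $\sum b_{\omega,\gamma}\chi(\gamma)$ lies in the unit ball of $L^\infty(G)$. By Lemma~\ref{means}(b), every $g_\omega$ continues analytically to $\CC_0$ with $|g_\omega|\leq3$.

If $g_\omega$ had a zero of order $k\geq1$, then by \eqref{ode} each $g_\lambda$ would vanish there to order $k\lambda/\omega$. This would give $\Lambda\subset(\omega/k)\mathbb{Z}$, which is excluded. Hence $\varphi$ continues to $\CC_0$. The inequalities $|e^{-\lambda\varphi}|\leq3$, $\lambda\in\Lambda$, force $\Re\varphi\geq0$.

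Finally, suppose that $c_0=0$ and that $\varphi$ is not constant, and let $w\in\varphi(\CC_0)$. Parts (a) and (c) of Lemma~\ref{counting} give $|f'(w)|\leq C(w)\norm{f}$ for all polynomials $f\in\HL$. Thus $\sum\lambda^2e^{-2\lambda\Re w}<\infty$, and $\Re w\geq\theta$. Since $\varphi(\CC_0)$ is open, it is contained in $\CC_\theta$.
\end{proof}

For sufficiency in positive characteristic we adapt the subordination argument of \cite{GH99}.

\begin{proposition}\label{contraction}
If $c_0>0$ and $\varphi$ is analytic in $\CC_0$ with $\Re\varphi\geq0$, then $\norm{C_\psi}\leq1$.
\end{proposition}
\begin{proof}
Let $f=\sum a_\lambda e^{-\lambda s}$ be a polynomial. The bounded harmonic function
$$U(\sigma+it)=\sum_{\lambda,\lambda'}a_\lambda\overline{a_{\lambda'}}e^{-|\lambda-\lambda'|\sigma-i(\lambda-\lambda')t}$$
majorizes $|f|^2$ in $\CC_0$, and tends uniformly to $\norm{f}^2$ as $\sigma\to\infty$. As $\psi(\CC_0)\subset\CC_0$, we have for $\eps,T>0$
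$$\int_{\mathbb{R}}|f(\psi(\eps+it))|^2\frac{T\,dt}{\pi(T^2+t^2)}\leq U(\psi(\eps+T)).$$
Let $T\to\infty$. The right side tends to $\norm{f}^2$. By Lemma~\ref{means}(a) and \eqref{poisson}, the left side tends to $\norm{f(\psi(\eps+\cdot))}^2$. It remains to let $\eps\to0^+$.
\end{proof}

\section{Symbols of characteristic zero}
\subsection{A submean value property over all scales}
For a locally integrable function $M\geq0$, let $\mathcal{A}(w,r)$ be its mean over $D(w,r)$. With $r_j=2^{-j}$, define
\begin{equation}\label{Bj}
B_j(w)=\mathcal{A}(w,r_j)+\sum_{k\geq0}2^k\mathcal{A}(w-2^{k+1}r_j,2^kr_j).
\end{equation}
If $M$ is subharmonic, then $M/B_j\leq1$ for each $j$. We show that even the sum over $j$ is bounded. The reason is that on a range of scales where the means of $M$ hardly grow, $M$ must also be large to the left of $w$, where \eqref{Bj} gives it more weight.

\begin{lemma}\label{scales}
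Suppose that, in the half-plane $\Re w<b$, $M$ is bounded and is an increasing limit of non-negative subharmonic functions. If $\Re w+r_{j_0}<b$ and $M(w)>0$, then
$$\sum_{j\geq j_0}\frac{M(w)}{B_j(w)}\leq400.$$
\end{lemma}
\begin{proof}
By monotone convergence, the means of $M$ over concentric disks in the half-plane increase with the radius and dominate the value at the center. We claim that, for $256\rho\leq r_{j_0}$,
\begin{equation}\label{flat}
\mathcal{A}(w,256\rho)\leq\tfrac{33}{32}\mathcal{A}(w,\rho)\quad\Longrightarrow\quad\mathcal{A}(w-2\rho,\rho)\geq\tfrac12\mathcal{A}(w,\rho).
\end{equation}
Put $\alpha=\mathcal{A}(w,\rho)$. Under the hypothesis of \eqref{flat}, for $z\in D(w,3\rho)$,
$$M(z)\leq\mathcal{A}(z,253\rho)\leq\big(\tfrac{256}{253}\big)^2\mathcal{A}(w,256\rho)\leq\tfrac{17}{16}\alpha.$$
The disk $D(w-2\rho,\rho)$ occupies one ninth of $D(w,3\rho)$. Therefore
$$\alpha\leq\mathcal{A}(w,3\rho)\leq\tfrac19\mathcal{A}(w-2\rho,\rho)+\tfrac89\cdot\tfrac{17}{16}\alpha,$$
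and the claim follows.

For $i\geq0$, put $\alpha_i=(33/32)^iM(w)$, and let $\mathcal{I}_i$ be the set of $j\geq j_0$ with $\alpha_i\leq\mathcal{A}(w,r_j)<\alpha_{i+1}$. These sets are intervals of integers, and they partition $\{j\geq j_0\}$. Suppose that $\mathcal{I}_i$ has first element $l$. For all $j\in\mathcal{I}_i$ we have $B_j(w)\geq\alpha_i$. If $j=l+8+k\in\mathcal{I}_i$ with $k\geq0$, then \eqref{flat} applies to $\rho=r_{l+8}=2^kr_j$, and gives $B_j(w)\geq2^{k-1}\alpha_i$. Hence
$$\sum_{j\in\mathcal{I}_i}\frac{M(w)}{B_j(w)}\leq12\Big(\frac{32}{33}\Big)^i.$$
Summing over $i$ completes the proof.
\end{proof}

\subsection{Reduction to dyadic blocks}
Let $\varphi\in\GL$, and let $E_j$ be the span of the functions $e^{-\lambda s}$ with $\lambda\in\Lambda_j=\Lambda\cap[2^j,2^{j+1})$. Put
$$\beta_j=\sup_{f\in E_j,\ \norm{f}\leq1}\int_\CC|f'|^2M_\varphi\,dA,\qquad\beta=\limsup_{j\to\infty}\beta_j.$$
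Only the behavior of $M_\varphi$ near the line $\Re w=\theta$ matters. Indeed, fix $\delta'>0$. By the Cauchy--Schwarz inequality and dominated convergence,
\begin{equation}\label{far}
|f(a)|^2+\int_{\Re w\geq\theta+\delta'}|f'|^2M_\varphi\,dA\leq o(1)\norm{f}^2,\qquad j_0\to\infty,
\end{equation}
uniformly for polynomials $f\in\HL$ whose exponents are at least $2^{j_0}$.

\begin{proposition}\label{blocks}
The operator $C_\varphi$ is bounded if and only if $\beta<\infty$. In that case its essential norm satisfies $\norm{C_\varphi}_e^2\asymp\beta$, and $\kappa(\varphi)\leq C\beta$. The constants are absolute.
\end{proposition}
\begin{proof}
By \eqref{stanton}, $\norm{C_\varphi|_{E_j}}^2\geq2\beta_j/\pi$. This gives the necessity of $\beta<\infty$ and the lower bound for the essential norm.

For the converse, define $B_j$ by \eqref{Bj} with $M=M_\varphi$. The space $E_j$ is invariant under complex translations. So for $f\in E_j$ and $z\in\CC$,
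$$\int_\CC|f'(w)|^2M_\varphi(w+z)\,dA(w)\leq\beta_j\norm{f(\cdot-z)}^2\leq\beta_j\norm{f}^2\sup_{2^j\leq\lambda<2^{j+1}}e^{2\lambda\Re z}.$$
The supremum is at most $e^4$ on $D(0,r_j)$, and at most $\exp(-2^{k+1})$ on $D(-2^{k+1}r_j,2^kr_j)$. Averaging over these disks, we obtain
\begin{equation}\label{weighted}
\int_\CC|f'|^2B_j\,dA\leq C\beta_j\norm{f}^2,\qquad f\in E_j.
\end{equation}

Let $r_{j_0}\leq\delta/2$, and let $f=\sum_{j\geq j_0}f_j$ be a finite sum with $f_j\in E_j$. Lemma~\ref{scales} applies with $b=\theta+2\delta$. Together with the Cauchy--Schwarz inequality it gives
$$|f'(w)|^2M_\varphi(w)\leq400\sum_{j\geq j_0}|f_j'(w)|^2B_j(w),\qquad\Re w<\theta+\delta.$$
By \eqref{stanton}, \eqref{far} and \eqref{weighted},
$$\norm{f\circ\varphi}^2\leq\Big(C\sup_{j\geq j_0}\beta_j+o(1)\Big)\norm{f}^2,\qquad j_0\to\infty.$$
Only finitely many exponents have been left out, and $\norm{e^{-\lambda\varphi}}\leq1$ for each of them. Hence $\beta<\infty$ implies that $C_\varphi$ is bounded, with $\norm{C_\varphi}_e^2\leq C\beta$.

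To estimate $\kappa(\varphi)$, let $\theta<\Re w<\theta+\delta$ and $K_j=\sum_{\lambda\in\Lambda_j}e^{-2\lambda\Re w}$, $j\geq j_0$. The function $f(s)=\sum_{\lambda\in\Lambda_j}e^{-\lambda(s+\overline w)}$ has $\norm{f}^2=K_j$. On $D(w,r_j/2)$ we have $|\lambda(s-w)|\leq1$ for $\lambda\in\Lambda_j$, and so $|f'|\geq c2^jK_j$ there. The function $B_j$ inherits the submean value property on this disk from $M_\varphi$. Thus \eqref{weighted} yields $K_jB_j(w)\leq C\beta_j$. By Lemma~\ref{scales},
$$M_\varphi(w)\sum_{j\geq j_0}K_j\leq C\sup_{j\geq j_0}\beta_j.$$
By \eqref{decay}, the finitely many remaining terms of $\zeta_\Lambda(2\Re w)$ do not contribute to $\kappa(\varphi)$. We finish by letting $j_0\to\infty$.
\end{proof}

The last step uses a trace formula of the kind that Bayart and Kouroupis \cite{BK23} applied to Schatten classes on $\mathcal{H}^2$. Here the order of the trace grows with the block.

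\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
A constant symbol gives a point evaluation, which is bounded exactly under condition (ii). By Propositions~\ref{algebra}, \ref{mapping}, \ref{contraction} and \ref{blocks}, it remains to prove that $I(\varphi)\asymp\beta$ for $\varphi\in\GL$.

Let $n=2^j$, and let $k_w\in E_j$ be defined by $\langle f,k_w\rangle=f'(w)$ for $f\in E_j$. Then $\langle k_{w'},k_w\rangle=Z_n(w+\overline{w'})$. The positive operator
$$T_jf=\int_\CC\langle f,k_w\rangle k_wM_\varphi(w)\,dA(w)$$
on $E_j$ has norm $\beta_j$. Since $\int\norm{k_w}^2M_\varphi\,dA<\infty$, Fubini's theorem gives $\tr T_j^n=I_n(\varphi)$. Moreover, $\dim E_j\leq e^{2n(2\theta+1)}\zeta_\Lambda(2\theta+1)$. Therefore
$$\beta_j\leq I_n(\varphi)^{1/n}\leq e^{4\theta+2}\zeta_\Lambda(2\theta+1)^{1/n}\beta_j,$$
and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{shapiro}}
Part (a) is contained in Proposition~\ref{blocks}. In this section we write
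$$K(\sigma)=\zeta_\Lambda(2\theta+2\sigma)=\int e^{-2\sigma x}\,d\nu(x)\geq1.$$

\subsection{Sufficiency for regular frequencies}
We combine the bound on $\kappa(\varphi)$ with \eqref{decay} to dominate $M_\varphi$ by a Poisson kernel of width $W^{1/2}$. This is where the intervals of length $W^{-1/2}$ come from. The resulting quadratic form is estimated in the manner of \cite{Br17}.

\begin{proof}[\textbf{Proof of Theorem~\ref{shapiro}(b)}]
Let $M^*(\sigma)=\sup_tM_\varphi(\theta+\sigma+it)$. The maximum principle in vertical strips, applied to the subharmonic functions of Lemma~\ref{counting}(b), shows that $M^*(\sigma)/\sigma$ is non-decreasing on $(0,\delta]$. It is bounded by \eqref{decay}. Since $\nu([0,v])\leq e^2K(1/v)$,
\begin{equation}\label{convex}
\frac{M^*(\sigma)}{\sigma}\cdot\frac{\nu([0,v])}{v}\leq e^2M^*(1/v)K(1/v),\qquad1/\delta\leq v\leq1/\sigma.
\end{equation}
If $\kappa(\varphi)<\infty$, it follows that $M^*(\sigma)W(1/\sigma)/\sigma$ is bounded. Suppose that $\kappa(\varphi)=0$ and $\limsup\nu([0,v])/v>0$. Letting $\sigma\to0^+$ and then $v\to\infty$ in \eqref{convex}, we get $M^*(\sigma)/\sigma\to0$. Using this for bounded $v$, and \eqref{convex} for large $v$, we see that $M^*(\sigma)W(1/\sigma)/\sigma\to0$. In both cases there is $\delta'\in(0,\delta]$ such that
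\begin{equation}\label{small}
M^*(\sigma)\leq\frac{C\eps^2\sigma}{W(1/\sigma)},\qquad0<\sigma\leq\delta'.
\end{equation}
Here $\eps=1$ in the first case. In the second, $\eps\in(0,1)$ is arbitrary and $C$ is independent of $\eps$. By Proposition~\ref{blocks}, it suffices to show that $\beta\leq C\eps$.

Summing \eqref{regular} gives $\nu([0,2u])\leq CuW(u)$, and so $W(2u)\leq CW(u)$. Hence there is $d>0$ such that $W(u)\leq C(1+\sigma u)^dW(1/\sigma)$ for $u\geq1$ and $\sigma\leq1$. Let $u=2^j$ and $T=W(u)^{1/2}/\eps$. From \eqref{decay} and \eqref{small},
$$M_\varphi(\theta+\sigma+it)\leq\frac{C\sigma(1+\sigma u)^d}{T^2+t^2},\qquad0<\sigma\leq\delta'.$$
For $f=\sum a_\lambda e^{-\lambda s}\in E_j$, formula \eqref{poisson} gives
\begin{align*}
\int_{\mathbb{R}}\frac{|f'(\theta+\sigma+it)|^2}{T^2+t^2}\,dt
&\leq\frac{4\pi u^2e^{-2\sigma u}}{T}\sum_{\lambda,\lambda'\in\Lambda_j}|a_\lambda a_{\lambda'}|e^{-\theta(\lambda+\lambda')}e^{-T|\lambda-\lambda'|}\\
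&\leq\frac{4\pi u^2e^{-2\sigma u}}{T}\sum_{\lambda\in\Lambda_j}|a_\lambda|^2\int_{[u,2u)}e^{-T|\lambda-x|}\,d\nu(x).
\end{align*}
As $T\geq W(u)^{1/2}$, the last integral is at most $CW(u)^{1/2}=C\eps T$ by \eqref{regular}. In view of \eqref{far},
$$\beta_j\leq C\eps\int_0^\infty u^2\sigma(1+\sigma u)^de^{-2\sigma u}\,d\sigma+o(1)\leq C\eps+o(1),$$
as required.
\end{proof}

\subsection{Necessity of regularity}
Let $\Lambda$ be a Beurling frequency and $q$ one of its primes. Every non-constant analytic map $\Phi$ from the unit disk to $\CC_\theta$ gives a symbol $\varphi(s)=\Phi(q^{-s})$ in $\GL$. The norm $\norm{f\circ\varphi}$ is then the norm of $f\circ\Phi$ in the Hardy space of the disk.

\begin{lemma}\label{test}
Let $\varphi(s)=\Phi(q^{-s})$ induce a bounded operator. Let $0\leq h\leq1$, $T\geq1$ and $t_0\in\mathbb{R}$. Suppose that the boundary values of $\Phi$ satisfy $\Re\Phi\leq\theta+h$ and $|\Im\Phi-t_0|\leq T$ on a set of normalized measure at least $c/T$. Then
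$$e^{-2hu}\nu([u,u+1/T])\leq Cc^{-1}\norm{C_\varphi}^2T,\qquad u\geq0,$$
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $J=[u,u+1/T]$ and $f(s)=\sum_{\lambda\in\Lambda\cap J}e^{-\lambda(s+\theta-it_0)}$, so that $\norm{f}^2=\nu(J)$. On the given set we have $|(\lambda-u)(\Im\Phi-t_0)|\leq1$ for $\lambda\in J$. Hence $|f\circ\Phi|\geq\cos(1)e^{-h(u+1)}\nu(J)$ there. Insert this in $\norm{f\circ\varphi}^2\leq\norm{C_\varphi}^2\norm{f}^2$.
\end{proof}

With $h=0$ and $T=1$, the lemma shows that
\begin{equation}\label{halfplane}
\text{if $\varphi_*(s)=\theta+\frac{1+q^{-s}}{1-q^{-s}}$ induces a bounded operator, then }\sup_{u\geq0}\nu([u,u+1])<\infty.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{shapiro}(c)}]
We assume that every $\varphi\in\GL$ with $\kappa(\varphi)<\infty$ induces a bounded operator, and prove that $\Lambda$ is regular. Put $\nu_n=\nu([n,n+1))$, $n\geq0$. If this sequence is bounded, \eqref{regular} is obvious, so suppose that it is unbounded. By \eqref{halfplane} and our assumption, $\kappa(\varphi_*)=\infty$. By \eqref{decay}, $\sigma K(\sigma)$ is then unbounded near $0$. Thus the decreasing function
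$$V(h)=\max_{h\leq\sigma\leq2}(\sigma-h)K(\sigma)\geq1,\qquad0<h\leq1,$$
tends to infinity as $h\to0^+$. We first prove a version of \eqref{regular} with $V$ in place of $W$, and then compare the two functions.

\smallskip
\emph{Step 1.} We claim that
\begin{equation}\label{short}
e^{-2hu}\nu\big([u,u+V(h)^{-1/2}]\big)\leq CV(h)^{1/2},\qquad0<h\leq1,\quad u\geq0.
\end{equation}
Otherwise there are $h_k,u_k$, $k\geq1$, such that, with $T_k=V(h_k)^{1/2}$,
\begin{equation}\label{bad}
T_k^{-1}e^{-2h_ku_k}\nu([u_k,u_k+1/T_k])\to\infty.
\end{equation}
This expression is at most $e^2K(h_k)$, so $h_k\to0$. Put $h_0=1$. After passing to a subsequence, we may assume that
$$h_k\leq h_{k-1}/2,\qquad T_1\geq2,\qquad T_{k+1}>3T_k,\qquad T_{k+1}^2\geq K(h_k).$$
Consider the simply connected staircase domain
$$\Omega=\CC_1\cup\bigcup_{k\geq1}\{\sigma+it:\sigma>h_k,\ t>T_k\}.$$
Let $\Phi$ map the disk conformally onto $\theta+\Omega$ with $\Phi(0)=\theta+2$, and let $\varphi(s)=\Phi(q^{-s})$.

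The function $M_\varphi(\theta+\sigma+it)$ vanishes outside $\Omega$. By \eqref{littlewood}, it is at most $4\sigma/(1+t^2)$ when $0<\sigma\leq1$. The line $\sigma=h_{k-1}$ meets $\Omega$ only where $t>T_k$, so on that line the function is at most $4h_{k-1}/T_k^2$. For $h_k\leq\sigma\leq h_{k-1}$, the maximum principle gives
$$M_\varphi(\theta+\sigma+it)\leq\frac{\sigma-h_k}{h_{k-1}-h_k}\cdot\frac{4h_{k-1}}{T_k^2}+\frac4{T_{k+1}^2}\leq\frac{8(\sigma-h_k)}{V(h_k)}+\frac4{K(h_k)}\leq\frac{12}{K(\sigma)}.$$
Hence $\kappa(\varphi)\leq12$, and $C_\varphi$ is bounded.

The segment $L_k=\{h_k+it:2T_k\leq t\leq3T_k\}$ lies in $\partial\Omega$, and it is the left side of an open square contained in $\Omega$. By comparison with this square, the harmonic measure of $L_k$ in $\Omega$ is at least an absolute constant at the points $1+it$ with $|t-5T_k/2|\leq T_k/4$. By the Poisson formula in $\CC_1$, it is at least $c/T_k$ at the point $2$. So the boundary values of $\Phi$ lie in $\theta+L_k$ on a set of measure at least $c/T_k$. Lemma~\ref{test} now contradicts \eqref{bad}, and \eqref{short} is proved.

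\smallskip
\emph{Step 2.} Consider the maximal term $\mu(h)=\max_n\nu_ne^{-2hn}\geq1$. We show that many terms are comparable to it. Summing \eqref{short} over a cover of $[n,n+1)$ gives $\mu(h)\leq CV(h)$. On the other hand, $K(h+d)\leq\mu(h)/(1-e^{-2d})$ for $d>0$. Thus
\begin{equation}\label{muV}
\mu(h)\asymp V(h).
\end{equation}
Choose $d=d(h)$ with $V(h)=dK(h+d)$. Since $V(h)\leq2K(d)$, we have $d\to0$ as $h\to0^+$. From now on $h$ is sufficiently small.

Put $x_n=\nu_ne^{-2hn}/\mu(h)\in[0,1]$. By \eqref{muV}, there is a constant $\eta\in(0,1)$, independent of $h$, such that
$$d\sum_{n\geq0}x_ne^{-2dn}\geq3\eta.$$
Since $d\sum e^{-2dn}\leq1$, the terms with $x_n<\eta$ contribute at most $\eta$. Those with $n>1/(\eta d)$ contribute at most $e^{-2/\eta}\leq\eta$. So the set
$$\mathcal{S}(h)=\{n:\nu_ne^{-2hn}\geq\eta\mu(h)\}$$
has at least $\eta/d$ elements in $[0,1/(\eta d)]$. Let $n_-(h)$ and $n_+(h)$ be the smallest and the largest of these. Then $n_+-n_-\geq\eta/(2d)\geq\eta^2n_+/2$. With $\tau=\eta^2/4$ we obtain
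\begin{equation}\label{spread}
n_-(h)\leq(1-2\tau)n_+(h),\qquad\nu([0,n_+(h)+1])\geq\eta^3n_+(h)\mu(h).
\end{equation}

\smallskip
\emph{Step 3.} We claim that
\begin{equation}\label{index}
hn\leq C\qquad\text{for all }n\in\mathcal{S}(h).
\end{equation}
Let $B=\log(1/\eta)$ and $\rho=(1-\tau)/(1-2\tau)>1$. If $n\in\mathcal{S}(h)$ and $n'\in\mathcal{S}(h')$, then $\nu_ne^{-2hn}\geq\eta\nu_{n'}e^{-2hn'}$ and $\nu_{n'}e^{-2h'n'}\geq\eta\nu_ne^{-2h'n}$. Multiplying these, we get
\begin{equation}\label{monotone}
(h-h')(n-n')\leq B.
\end{equation}
Suppose that $n\in\mathcal{S}(h)$ and $hn>2B\tau^{-1}\sum_{i\geq0}\rho^{-i}$. Starting from $y_0=h$ and $n_0=n$, define
$$y_{i+1}=y_i-\frac B{\tau n_i},\qquad n_{i+1}=n_+(y_{i+1}).$$
If $n_l\geq\rho^ln$ for all $l\leq i$, then $y_{i+1}\geq h/2$. Moreover, \eqref{monotone} gives $n_-(y_{i+1})\geq(1-\tau)n_i$, so that $n_{i+1}\geq\rho n_i$ by \eqref{spread}. By induction, the construction never stops and $n_i\to\infty$. But $\nu_{n_i}e^{-hn_i}\geq\nu_{n_i}e^{-2y_in_i}\geq\eta$ for all $i$, which contradicts $K(h/2)<\infty$. This proves \eqref{index}.

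Applying \eqref{index} to an index where the maximal term is attained gives $\mu(h)\leq C\mu(2h)$. By \eqref{spread} and \eqref{index}, we also have $\mu(h)\leq CW(C/h)$. Together these show that $\mu(1/u)\leq CW(u)$ for large $u$. Conversely, $\nu([0,v])\leq2e^2v\mu(1/u)$ for $1\leq v\leq u$. In view of \eqref{muV}, we have $W(u)\asymp V(1/u)$. Now \eqref{short} with $h=1/u$ gives \eqref{regular} for large $u$. For bounded $u$ there is nothing to prove.
\end{proof}

\section{Proof of Theorem~\ref{verbatim} and Corollary~\ref{added}}
\begin{proof}[\textbf{Proof of Theorem~\ref{verbatim}}]
The condition $N(x)=O(x^{2\theta})$ is equivalent to the boundedness of $\nu([u,u+1])$. For $\theta>0$ this follows by summing a geometric series. For $\theta=0$ both conditions fail, since two primes already give $N(e^u)\geq cu^2$. Necessity is therefore \eqref{halfplane}.

Conversely, if $\nu([u,u+1])$ is bounded, then $\Lambda$ is regular and $K(\sigma)\leq C/\sigma$ for $\sigma\leq1$. By \eqref{decay}, $\kappa(\varphi)<\infty$ for every $\varphi\in\GL$, and Theorem~\ref{shapiro}(b) applies.
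\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{added}}]
Let $b$ run through the finite products of the $q_n$, so that $N(x)=\sum_b\lfloor x/b\rfloor$.

(a) This formula shows that $N(x)=O(x)$ if and only if $\sum1/b<\infty$, that is, if and only if $\sum1/q_n<\infty$. In that case $\theta=1/2$, and we use Theorem~\ref{verbatim}. Conversely, suppose that $\frac12+(1+2^{-s})/(1-2^{-s})$ induces a bounded operator. Then $\theta=1/2$ by Proposition~\ref{mapping}, and $N(x)=O(x)$ by \eqref{halfplane}.

(b) Clearly $\theta=1/2$ and $\nu([0,u])\geq u$. Also $\zeta_\Lambda(s)=\zeta(s)\prod(1-q_n^{-s})^{-1}$. By Theorem~\ref{shapiro}(b), it suffices to show that $\Lambda$ is regular. Put
$$H(u)=\sum_{b\leq e^u}\frac1b,\qquad P(u)=\prod_{q_n\leq e^u}\Big(1-\frac1{q_n}\Big)^{-1}\geq H(u).$$
There are at most as many $q_n\leq x$ as ordinary primes up to $2x$. So the estimates of Chebyshev and Mertens give, for $x,u\geq1$,
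$$\sum_{q_n^k\leq x}\log q_n\leq Cx,\qquad P(2u)\leq CP(u),\qquad P(u)\leq Cu^2,\qquad\sum_{q_n\leq e^u}\frac{\log q_n}{q_n-1}\leq Cu.$$
The last sum is the mean of $\log b$ when each $b$ with no prime factor above $e^u$ has probability $1/(bP(u))$. By Markov's inequality, $P(u)\leq2H(Cu)$, and hence $H\asymp P$. Since $\frac v2H(v/2)\leq\nu([0,v])\leq(1+v)H(v)$, we also have $W\asymp P$.

Let $N_q(x)$ be the number of $b\leq x$. Then
$$N_q(x)\log x=\sum_{b\leq x}\ \sum_{q_n^k\leq x/b}\log q_n+\sum_{b\leq x}\log\frac xb\leq CxH(\log x).$$
So $e^{-v}N_q(e^v)\leq CP(v)/v\leq CP(v)^{1/2}$ for $v\geq1$. Let $0\leq v\leq2u$ and $\ell\leq1$. Counting the ordinary multiples of each $b$ in $[e^v,e^{v+\ell}]$, we find
$$\nu([v,v+\ell])\leq2\ell H(v+1)+e^{-v}N_q(e^{v+1})\leq C\ell W(u)+CW(u)^{1/2}.$$
This implies \eqref{regular}.
\end{proof}

We end with the two examples announced in the introduction. The first shows that boundedness can depend on arithmetic properties of the primes.

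\begin{example}\label{dioph}
Let $\Lambda$ be generated by $2$ and $q$, where $\alpha=\log q/\log2>0$ is irrational, and let
$$\varphi(s)=\frac{1+2^{-s}}{1-2^{-s}}+1-2^{-s}.$$
We claim that $C_\varphi$ is bounded on $\HL$ if and only if
\begin{equation}\label{cubic}
\inf_{k\in\mathbb{Z},\ l\geq1}l^2|l\alpha-k|>0.
\end{equation}
This holds for almost every $\alpha$, and fails for every Liouville number. For recent work on rational approximation to $\alpha$ when $q=3$, see \cite{C26}.

Here $\theta=0$, $W(u)\asymp u$ and $K(\sigma)\asymp\sigma^{-2}$ for $\sigma\leq1$. We first show that $C_\varphi$ is bounded exactly when $\Lambda$ is regular. We have $\varphi(s)=\Phi(2^{-s})$, where $\Phi(z)=\xi+2/(1+\xi)$ and $\xi=(1+z)/(1-z)$. A point $w=\sigma+it$ in the range satisfies $\sigma\geq2|1+\xi|^{-2}\geq2(|w|+3)^{-2}$. So \eqref{decay} gives $M_\varphi(w)\leq C\sigma^2$ for small $\sigma$. Thus $\kappa(\varphi)<\infty$, and regularity implies boundedness. Conversely, let $T\geq2$. The arc on which $\xi\in[iT,2iT]$ has measure at least $c/T$, and on it $\Re\Phi\leq2/T^2$ and $|\Im\Phi-3T/2|\leq T$. If $C_\varphi$ is bounded, Lemma~\ref{test} with $T=u^{1/2}$ gives \eqref{regular}.

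Regularity means that an interval in $[0,2u]$ of length $u^{-1/2}$ contains $O(u^{1/2})$ points of $\Lambda$. Subtracting one of these points from the others gives distinct integer points $(k,l)$ in the parallelogram
$$|l|\leq Cu,\qquad|l\alpha-k|\leq Cu^{-1/2},$$
of area $O(u^{1/2})$. If the integer points of the parallelogram are not collinear, there are $O(u^{1/2})$ of them by Pick's theorem. Otherwise, for large $u$, they are multiples of one point $(k,l)$ with $l\geq1$. With $\eps=|l\alpha-k|$, their number is at most
$$1+C\min\Big(\frac ul,\frac1{\eps u^{1/2}}\Big)\leq1+Cu^{1/2}(l^2\eps)^{-1/3}.$$
So \eqref{cubic} implies regularity.

Now suppose that $l^2\eps$ can be made arbitrarily small, and let $n=\lfloor(l\eps^2)^{-1/3}\rfloor$. The $n+1$ numbers $il\log q+(n-i)k\log2$, $0\leq i\leq n$, belong to $\Lambda$. They have size $u\asymp(l/\eps)^{2/3}$ and lie in an interval of length $O(u^{-1/2})$. Since $nu^{-1/2}\asymp(l^2\eps)^{-1/3}$ is unbounded, $\Lambda$ is not regular.
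\end{example}

\begin{example}\label{kernel}
We construct a Beurling system containing the ordinary primes, with $\theta=1$, such that $\varphi_*(s)=1+(1+2^{-s})/(1-2^{-s})$ induces an unbounded operator, although the reproducing kernels $\zeta_\Lambda(\cdot+\overline w)$ satisfy
\begin{equation}\label{rkt}
\norm{\zeta_\Lambda(\varphi_*+\overline w)}\leq C\norm{\zeta_\Lambda(\cdot+\overline w)},\qquad w\in\CC_1.
\end{equation}

The primes are added in finite groups. Let $\zeta_k$ be the zeta function after $k$ groups, with $\zeta_0=\zeta$, and put
$$R_k(\sigma)=\frac1{\zeta_k(2+2\sigma)}\int_{\mathbb{R}}|\zeta_k(2+\sigma+it)|^2\frac{dt}{\pi(1+t^2)},\qquad\sigma\geq0.$$
The $k$th group consists of $\lceil\frac65e^{2U}\rceil$ numbers $q$ with $\log q\in[U,U+e^{-U}]$, chosen so that linear independence is preserved. The parameter $U=U_k\geq k$ is to be determined. The Euler factor $E(s)=\prod(1-q^{-2-s})^{-1}$ of this group is bounded for $\Re s\geq0$, uniformly in $U$. As $U\to\infty$,
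$$E(s)-\exp\big(\tfrac65e^{-Us}\big)\to0,$$
uniformly for $\Re s\geq0$ and bounded $\Im s$. The functions $|\zeta_{k-1}(2+\sigma+it)|^2/(1+t^2)$, $\sigma\geq0$, form a relatively compact subset of $L^1(dt)$, so the Riemann--Lebesgue lemma applies to them uniformly. Expanding $|\exp(\frac65e^{-U(\sigma+it)})|^2$ in a Fourier series in $Ut$, we obtain, uniformly in $\sigma\geq0$,
$$R_k(\sigma)=R_{k-1}(\sigma)F(e^{-U\sigma})+o(1),\qquad F(r)=e^{-6r^2/5}\sum_{n\geq0}\frac{(6r/5)^{2n}}{(n!)^2}.$$
Here $F(0)=1$ and $F(1)<3.05/3.32<1$. Put $F^*=\max_{[0,1]}F$ and $L=1+F^*\sup R_0$. Along any sequence of pairs $(U,\sigma)$ with $U\to\infty$, there is a subsequence on which $\sigma\to0$ or $e^{-U\sigma}\to0$. Hence
$$\limsup_{U\to\infty}\ \sup_\sigma R_k(\sigma)\leq\max\Big(\sup_\sigma R_{k-1}(\sigma),\ F^*R_{k-1}(0)\Big).$$
We can therefore choose the $U_k$ inductively so that $R_k(0)\leq R_0(0)$ and $\sup R_k<L$ for all $k$.

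The sum of $q^{-2-\sigma}$ over all added primes converges for $\sigma>0$ and diverges for $\sigma=0$. So $\theta=1$. By \eqref{poisson}, for $w=1+\sigma+iy$,
$$\norm{\zeta_\Lambda(\varphi_*+\overline w)}^2=\sum_{\lambda,\lambda'\in\Lambda}e^{-(2+\sigma)(\lambda+\lambda')}e^{-|\lambda-\lambda'|}e^{iy(\lambda-\lambda')}.$$
This is largest at $y=0$, where it equals $\zeta_\Lambda(2+2\sigma)\lim_kR_k(\sigma)$. Thus \eqref{rkt} holds with $C^2=L$.

On the other hand, consider the products of one prime from each of the first $k$ groups. Their logarithms lie in an interval of length $\sum_je^{-U_j}\leq1$, and have total $\nu$-measure at least $e^{-2}(6/5)^k$. By \eqref{halfplane}, $C_{\varphi_*}$ is unbounded.
\end{example}

\begin{thebibliography}{99}
\bibitem{A26} V. Andersson, \emph{A note on the essential norms of composition operators on the Hardy space of Dirichlet series}, arXiv:2612.28758.
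\bibitem{BaB16} M. Bailleul and O. F. Brevig, \emph{Composition operators on Bohr--Bergman spaces of Dirichlet series}, Ann. Acad. Sci. Fenn. Math. \textbf{41} (2016), 129--142.
\bibitem{BB19} F. Bayart and O. F. Brevig, \emph{Composition operators and embedding theorems for some function spaces of Dirichlet series}, Math. Z. \textbf{293} (2019), 989--1014.
\bibitem{BK23} F. Bayart and A. Kouroupis, \emph{Schatten class composition operators on the Hardy space of Dirichlet series and a comparison-type principle}, arXiv:2306.05733.
\bibitem{B37} A. Beurling, \emph{Analyse de la loi asymptotique de la distribution des nombres premiers g\'en\'eralis\'es. I}, Acta Math. \textbf{68} (1937), 255--291.
\bibitem{Br17} O. F. Brevig, \emph{Sharp norm estimates for composition operators and Hilbert-type inequalities}, Bull. Lond. Math. Soc. \textbf{49} (2017), 965--978.
\bibitem{BP21} O. F. Brevig and K.-M. Perfekt, \emph{A mean counting function for Dirichlet series and compact composition operators}, Adv. Math. \textbf{385} (2021), Paper No. 107775.
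\bibitem{BKP23} F. Broucke, A. Kouroupis and K.-M. Perfekt, \emph{A note on Bohr's theorem for Beurling integer systems}, arXiv:2301.11782.
\bibitem{C26} G. V. Chudnovsky, \emph{Irrationality exponents of logarithmic numbers: Values, quotients, and graded approximation}, arXiv:2610.28079.
\bibitem{DS19} A. Defant and I. Schoolmann, \emph{$\mathcal{H}_p$-theory of general Dirichlet series}, J. Fourier Anal. Appl. \textbf{25} (2019), 3220--3258.
\bibitem{DK20} M. L. Doan and L. H. Khoi, \emph{Complete characterization of bounded composition operators on the general weighted Hilbert spaces of entire Dirichlet series}, North-West. Eur. J. Math. \textbf{6} (2020), 91--106.
\bibitem{GH99} J. Gordon and H. Hedenmalm, \emph{The composition operators on the space of Dirichlet series with square summable coefficients}, Michigan Math. J. \textbf{46} (1999), 313--329.
\bibitem{HLS97} H. Hedenmalm, P. Lindqvist and K. Seip, \emph{A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J. \textbf{86} (1997), 1--37.
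\bibitem{JT45} B. Jessen and H. Tornehave, \emph{Mean motions and zeros of almost periodic functions}, Acta Math. \textbf{77} (1945), 137--279.
\bibitem{K22} A. Kouroupis, \emph{Composition operators and generalized primes}, arXiv:2208.10170.
\bibitem{KP22} A. Kouroupis and K.-M. Perfekt, \emph{Composition operators on weighted Hilbert spaces of Dirichlet series}, arXiv:2204.11566.
\bibitem{O11} J.-F. Olsen, \emph{Local properties of Hilbert spaces of Dirichlet series}, J. Funct. Anal. \textbf{261} (2011), 2669--2696.
\bibitem{S87} J. H. Shapiro, \emph{The essential norm of a composition operator}, Ann. of Math. (2) \textbf{125} (1987), 375--404.
\end{thebibliography}
\end{document}
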